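\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\large\bf The other law of the iterated logarithm for the discrepancy of lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(n_k)$ be any sequence of positive reals with $n_{k+1}/n_k\geq q>1$, and let $D_N^*$ be the
star discrepancy of $n_1x,\dots,n_Nx$ modulo one. We prove that, for almost every $x$, the lower
limit of $\sqrt{N\ln\ln N}\,D_N^*$ lies between a positive constant $c(q)$ and $\pi/\sqrt8$, which
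is its value for independent points. This is the Chung-type counterpart of Philipp's law of the
iterated logarithm. The upper bound is attained under a Diophantine condition. For
$n_k=\theta^k$, it is attained if and only if no power of $\theta$ is rational. For an integer base
$b$, we also show that the corresponding lower limit for the quadratic discrepancy equals
$\sqrt{(b-1)/(8(b+1))}$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

A sequence $(n_k)_{k\geq1}$ of positive reals is \emph{$q$-lacunary} if $n_{k+1}/n_k\geq q>1$ for
all $k$. For such a sequence and a typical $x$, the fractional parts $\{n_kx\}$ imitate independent
uniform points. It has been known for fifty years how large their discrepancy becomes infinitely
often. In this paper we determine how small it becomes infinitely often.

Write $\Delta_N(x,t)=N^{-1}\#\{k\leq N:\{n_kx\}<t\}-t$ for $t\in[0,1]$. The star, extreme and
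quadratic discrepancies are
\[
D_N^*=\sup_t|\Delta_N(x,t)|,\quad D_N=\sup_{s,t}|\Delta_N(x,t)-\Delta_N(x,s)|,\quad
D_N^{(2)}=\Big(\int_0^1\Delta_N(x,t)^2dt\Big)^{1/2}.
\]
For independent uniform points, $D_N^*$ oscillates between two envelopes: almost surely,
\begin{equation}\label{iid}
\limsup_{N\to\infty}\sqrt{\frac{N}{2\ln\ln N}}\,D_N^*=\frac12,\qquad
\liminf_{N\to\infty}\sqrt{N\ln\ln N}\,D_N^*=\frac{\pi}{\sqrt8}\,.
\end{equation}
The first relation is the Chung--Smirnov law. The second one is due to Mogul'skii (1979), who also
found the lower limit $1/\sqrt8$ for $D_N^{(2)}$. It is the analogue, for empirical distribution
functions, of the ``other'' law of the iterated logarithm of Chung (1948).

For lacunary sequences, the upper envelope has been studied in great detail. Settling a conjecture
of Erd\H{o}s and G\'al, Philipp (1975) proved that the upper limit in \eqref{iid} lies almost
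everywhere between $1/(4\sqrt2)$ and a constant depending on $q$. Fukuyama (2008) computed it for
many progressions $n_k=\theta^k$. It equals $1/2$ if no power of $\theta$ is rational,
$\sqrt{42}/9$ if $\theta=2$, and $\frac12\sqrt{(\theta+1)/(\theta-1)}$ if $\theta$ is an odd
integer. Aistleitner (2010) obtained the value $1/2$ when the equations $an_k-bn_l=c$ have few
solutions, and Aistleitner, Fr\"uhwirth and Prochno (2023) studied the sharpness of such
conditions. We refer to Aistleitner, Berkes and Tichy (2023) for a survey.

To our knowledge, the lower envelope has not been determined, even for $n_k=2^k$. The difficulty is
of a different nature. A large discrepancy is produced by a bounded number of Weyl sums
$\sum_ke^{2\pi ihn_kx}$. A small discrepancy requires about $\ln\ln N$ of these sums to be
controlled at the same time, and they are correlated. For $n_k=2^k$, the sums of indices $h$ and
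$2h$ almost coincide. For the Erd\H{o}s--Fortet sequence $2^k-1$, their correlation depends on $x$,
and the central limit theorem fails. For a general lacunary sequence the correlations need not
converge, so that there is no limiting Gaussian process to which the question could be transferred.

We show that these correlations never change the order of the lower envelope, and that they can
only decrease the constant. The proof has four steps.
\begin{enumerate}
\item \emph{The lacunary tool.} The Weyl sums are close in distribution to a mixture of Gaussian
vectors. The covariance matrix depends on $x$ and $N$, but it is always sparse in a multiplicative
sense (Paragraph \ref{parlac}).
\item \emph{The Gaussian tool.} A Gaussian polynomial with such a covariance looks like a Brownian
motion on most short intervals. Distant intervals may be strongly dependent, but by the correlation
inequality of Royen (2014) this can only increase the probability of a small ball (Paragraph
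\ref{pargauss}).
\item A relation $an_k=bn_l$ links the intervals near $as$ and $bs$. Treating them together leads
to an eigenvalue problem in a square, and to a strictly smaller constant. When such relations are
rare, a coupling with the Brownian bridge gives the independent value.
\item Two Borel--Cantelli arguments turn these estimates into almost everywhere statements.
\end{enumerate}

\subsection{Results for lacunary sequences}\label{parmain}

Set
\[
\Lambda^*(x)=\liminf_{N\to\infty}\sqrt{N\ln\ln N}\,D_N^*,\qquad
\Lambda(x)=\liminf_{N\to\infty}\sqrt{N\ln\ln N}\,D_N .
\]
Since $D_N\leq2D_N^*$, we have $\Lambda\leq2\Lambda^*$. The main theorem needs no arithmetic
assumption.

\begin{thm}\label{main}
There is a function $c$ on $(1,\infty)$, with $c(q)\geq(1-1/q)/13$ and
$\lim_{q\to\infty}c(q)=\pi/\sqrt8$, such that for every $q$-lacunary sequence and almost every
$x\in\R$,
\[
c(q)\leq\tfrac12\Lambda(x)\leq\Lambda^*(x)\leq\frac{\pi}{\sqrt8}\,.
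\]
\end{thm}

In contrast with Philipp's theorem, the upper bound does not depend on $q$. It is also optimal.
Indeed, finitely many terms do not affect the lower limits, so Theorem \ref{main} gives
$\Lambda^*=\pi/\sqrt8$ almost everywhere when $n_{k+1}/n_k\to\infty$. The same value holds for any
$q$ under a Diophantine condition.

\begin{thm}\label{dioph}
Let $(n_k)$ be $q$-lacunary. Assume that, for all coprime integers $a>b\geq1$,
\begin{equation}\label{dio}
\sup_{c\in\R}\#\{(k,l):k,l\leq N,\ |an_k-bn_l-c|\leq1\}=O(N/\ln N).
\end{equation}
Then $\Lambda^*(x)=\pi/\sqrt8$ and $\Lambda(x)=\pi/\sqrt2$ for almost every $x$.
\end{thm}

For geometric progressions, we can decide exactly when the independent value occurs.

\begin{thm}\label{geom}
Let $n_k=\theta^k$ with $\theta>1$.
\begin{enumerate}
\item If $\theta^r$ is irrational for every integer $r\geq1$, then $\Lambda^*=\pi/\sqrt8$ and
$\Lambda=\pi/\sqrt2$ almost everywhere.
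\item If $\theta^r=a/b$ for some integer $r\geq1$ and coprime integers $a>b\geq1$, then almost
everywhere
\begin{equation}\label{Kab}
(\Lambda^*)^2\leq K_{a,b}:=\frac{5\pi^2}{16}-
\sqrt{\Big(\frac{3\pi^2}{16}\Big)^2+\Big(\frac{16}{9(a+b)}\Big)^2}<\frac{\pi^2}{8}\,.
\end{equation}
\end{enumerate}
\end{thm}

For $\theta=2$ this gives $\Lambda^*<1.069$, whereas $\pi/\sqrt8>1.110$. For the quadratic
discrepancy, the effect of the base can be computed exactly.

\begin{thm}\label{quad}
Let $n_k=b^k$, where $b\geq2$ is an integer. Then, for almost every $x$,
\[
\liminf_{N\to\infty}\sqrt{N\ln\ln N}\,D_N^{(2)}=\frac1{\sqrt8}\sqrt{\frac{b-1}{b+1}}\,.
\]
\end{thm}

We do not know the exact value of $\Lambda^*$ for $n_k=2^k$, nor the best function $c$ in Theorem
\ref{main}.

\subsection{Small balls for a class of Gaussian polynomials}\label{pargauss}

Let $e(y)=e^{2\pi iy}$ and $\psi(y)=\{y\}-1/2$, so that $\hat\psi(h)=-1/(2\pi ih)$ for $h\neq0$.
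For a bounded $1$-periodic function $g$, define the seminorms
\[
|g|_*=\sup_t|g(t)-g(0)|,\quad |g|_o=\tfrac12\sup_{s,t}|g(t)-g(s)|,\quad
|g|_{(2)}=\|g-g(0)\|_{L^2[0,1]}.
\]
If $g$ has mean zero, each of them lies between $\|g\|_{L^2[0,1]}$ and $2\sup|g|$.

\begin{defn}
A nonnegative definite Hermitian matrix $\gamma=(\gamma_{h,h'})_{1\leq h,h'\leq H}$ is $q$-sparse if
$\gamma_{h,h}=1$ for all $h$, and $|\gamma_{h,h'}|\leq w(h/h')$ for $h>h'$, where
$w:\mathbb Q\cap(1,\infty)\to[0,1]$ satisfies
\begin{equation}\label{sparse}
\sum_{\rho>1}w(\rho)\Phi(\rho)\leq\sum_{j\geq1}\Phi(q^j)
\quad\text{for every nonincreasing }\Phi\geq0 .
\end{equation}
A $q$-family is a sequence of pairs $(\gamma^\nu,\eps_\nu)$, where $\gamma^\nu$ is $q$-sparse of
size $H_\nu$, the positive numbers $\eps_\nu$ tend to $0$, and $H_\nu\eps_\nu^2\to\infty$.
\end{defn}

Condition \eqref{sparse} forces $w=0$ on $(1,q)$, and it becomes stronger as $q$ increases. Given
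$\gamma$, let $(\xi_h)_{h\leq H}$ be a centered complex Gaussian vector with
$\E\,\xi_h\bar\xi_{h'}=\gamma_{h,h'}$ and $\E\,\xi_h\xi_{h'}=0$, and set
\[
G_\gamma(t)=2\re\sum_{h=1}^H\hat\psi(h)\,\xi_h\,e(-ht).
\]
We omit the index $\nu$ from the notation, and write $G=G_\gamma$.

\begin{thm}\label{gauss}
Along every $q$-family, the following statements hold.
\begin{enumerate}
\item $\liminf\eps^2\ln\p(|G|_*\leq\eps)\geq-\pi^2/8$.
\item $\limsup\eps^2\ln\p(|G|_o\leq\eps)\leq-c_0(q)^2$. Here $c_0$ is a nondecreasing function, not
depending on the family, with $c_0(q)\geq(1-1/q)/13$ and $\lim_{q\to\infty}c_0(q)=\pi/\sqrt8$.
\item If $\max\{|\gamma_{am,bm}|:m\leq\min(\eps^{-3},H/a)\}\to0$ for all coprime $a>b$, then
\[
\limsup\eps^2\ln\p(|G|_o\leq\eps)\leq-\pi^2/8 .
\]
\item If $\max\{|\gamma_{am,bm}-1|:m\leq H/a\}\to0$ for some coprime $a>b$, then
\[
\liminf\eps^2\ln\p(|G|_*\leq\eps)\geq-K_{a,b}\,.
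\]
\end{enumerate}
\end{thm}

\subsection{Gaussian mixtures attached to lacunary sequences}\label{parlac}

Let $(n_k)$ be $q$-lacunary, and let
\[
Z_N(x,t)=\frac1{\sqrt N}\sum_{k=1}^N\psi(n_kx-t),\qquad \eps_N=(\ln\ln N)^{-1/2}.
\]
Since $\sqrt N\Delta_N(x,t)=Z_N(x,t)-Z_N(x,0)$, we have
\[
\sqrt N D_N^*=|Z_N|_*,\qquad\sqrt ND_N=2|Z_N|_o,\qquad\sqrt ND_N^{(2)}=|Z_N|_{(2)}.
\]
We say that a probability measure $\mu$ on $\R$ is \emph{adapted} to $(n_k)$ if
$\int e(yx)\,\mu(dx)=0$ whenever $|y|\geq n_1$. It is then adapted to every tail
$(n_{M+k})_{k\geq1}$. The Fej\'er measure $\mu_T$, with density $T(\sin(\pi Tx)/(\pi Tx))^2$, is
equivalent to Lebesgue measure, and it is adapted if $T\leq n_1$.

Denote by $Z_N^H$ the partial sum of order $H$ of the Fourier series of $t\mapsto Z_N(x,t)$. In
particular $Z_N^0=0$. The first estimate disposes of the high frequencies.

\begin{prop}\label{moment}
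For $p\geq8$ there is $C=C(p,q)$ such that, for every adapted $\mu$, every $N\geq1$ and every
integer $0\leq H\leq N^{1/3}$,
\[
\big\|\sup_t|Z_N(\cdot,t)-Z_N^H(\cdot,t)|\big\|_{L^p(\mu)}\leq C(1+H)^{-3/8}.
\]
\end{prop}

For the low frequencies, put $H_N=\lfloor(\ln N)^{1/9}\rfloor$, $\tau=N^{-1/10}$ and
$\kappa(u)=(1-|u|/\tau)_+$. For $1\leq h,h'\leq H_N$, define
\begin{equation}\label{defgamma}
\gamma^N_{h,h'}(x)=\frac1N\sum_{k,l=1}^N\kappa\Big(\ln\frac{hn_k}{h'n_l}\Big)\,
e\big((hn_k-h'n_l)x\big).
\end{equation}

\begin{prop}\label{issparse}
If $1<q'<q$ and $N\geq N_0(q,q')$, then $\gamma^N(x)$ is $q'$-sparse for every $x$.
\end{prop}

\begin{proof}
The matrix is nonnegative definite because $\kappa$ is a positive definite function. Take $N$ so
large that $2\tau<\min(\ln q,H_N^{-2})$ and $qe^{-\tau}\geq q'$. For a fraction $\rho=h/h'$ with
$h,h'\leq H_N$, let $\mathcal P_\rho$ be the set of pairs $k,l\leq N$ with
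$|\ln(\rho n_k/n_l)|<\tau$. Put $w(\rho)=\#\mathcal P_\rho/N$, and $w=0$ at the other rationals.
Then $|\gamma^N_{h,h'}|\leq w(h/h')$.

For each $k$ there is at most one $l$ with $(k,l)\in\mathcal P_\rho$. Hence $w\leq1$ and
$\gamma^N_{h,h}=1$. The logarithms of two distinct fractions differ by at least $H_N^{-2}$, so the
sets $\mathcal P_\rho$ are disjoint. Finally, if $\rho>1$ and $(k,l)\in\mathcal P_\rho$, then $l>k$
and $\rho\geq(q')^{l-k}$. Summing over $(k,l)$ gives \eqref{sparse} with $q'$.
\end{proof}

\begin{prop}\label{mixture}
Let $0<\beta<\beta'$, and let $|\cdot|$ be one of the three seminorms above. For
$N\geq N_0(q,\beta,\beta')$ and every adapted $\mu$,
\begin{align*}
\mu(|Z_N|\leq\beta\eps_N)&\leq\int\p(|G_{\gamma^N(x)}|\leq\beta'\eps_N)\,\mu(dx)+(\ln N)^{-2},\\
\mu(|Z_N|\leq\beta'\eps_N)&\geq\int\p(|G_{\gamma^N(x)}|\leq\beta\eps_N)\,\mu(dx)-(\ln N)^{-2}.
\end{align*}
\end{prop}

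Theorem \ref{gauss} is proved in Section \ref{secgauss}, and Propositions \ref{moment} and
\ref{mixture} in Section \ref{seclac}. Section \ref{secmain} deduces the theorems of Paragraph
\ref{parmain}. The classical results that we use are stated in the Appendix. The letter $C$ denotes
a constant whose value may change at each occurrence.

\section{Proofs of the Gaussian estimates}\label{secgauss}

\subsection{A covering lemma}

The first lemma shows that it costs little to keep a process small on a sparse set. Its proof is
the usual combination of chaining and \v{S}id\'ak's inequality, as in Talagrand (1993).

\begin{lma}\label{pin}
Let $X$ be a centered Gaussian process on $[0,1]$ with $\E|X(t)-X(s)|^2\leq A|t-s|$. If
$F\subset[0,1]$ has at most $M$ points, then for $r>0$
\[
\p\Big(\max_{t\in F}|X(t)-X(0)|\leq r\Big)\geq\exp\Big(-CM\ln\Big(2+\frac{A}{Mr^2}\Big)\Big),
\]
where $C$ is an absolute constant.
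\end{lma}

\begin{proof}
We may assume that $M=2^J$ and $F=\{t_1,\dots,t_M\}$, with $0=t_0\leq t_1\leq\dots\leq t_M$. For
$0\leq i\leq J$, consider the $M2^{-i}$ increments $X(t_{k2^i})-X(t_{(k-1)2^i})$. Their variances
add up to at most $A$. Each $X(t_k)-X(0)$ is a sum of such increments, with at most one for each
$i$. It is therefore enough that those of level $i$ be bounded by $r2^{-i-1}$.

A standard normal variable is bounded by $u$ with probability at least
$\frac12(1+u^{-2})^{-1/2}$. By Proposition \ref{gci} and the concavity of the logarithm, the
probability in the lemma is at least
\[
\exp\Big(-\sum_{i=0}^JM2^{-i}\Big(\ln2+\frac12\ln\Big(1+\frac{4\cdot8^iA}{Mr^2}\Big)\Big)\Big).
\qedhere
\]
\end{proof}

Let $W^\Sigma$ be a Brownian motion in $\R^d$ started at $0$, with covariance matrix $\Sigma$ at
time one, where $\Sigma$ is zero or positive definite. Put
\[
\lambda(\Sigma)=-\lim_{L\to\infty}\frac1L\ln\p\Big(\sup_{u\leq L}\|W^\Sigma(u)\|_\infty<1\Big).
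\]
Clearly $\lambda(0)=0$. In the other case $\lambda(\Sigma)$ is given by Proposition \ref{brown}.

\begin{lma}\label{cover}
Consider a sequence of continuous, $1$-periodic, centered Gaussian processes $X$ satisfying
$\E|X(t)-X(s)|^2\leq A|t-s|$ with a fixed $A$, and a sequence $\eps\to0$. Let $m_1,\dots,m_d$ be
positive integers, and let $S$ be a compact interval such that $m_1S\cup\dots\cup m_dS$ covers
$\R/\Z$. Set
\[
Y_s(u)=\eps^{-1}\big(X(m_i(s+\eps^2u))-X(m_is)\big)_{1\leq i\leq d}\,.
\]
Assume that $\E\,Y_s(u)Y_s(v)^{T}\to\min(u,v)\Sigma$ in $L^1(S,ds)$ for all $u,v\geq0$. Then, for
every $\beta>0$,
\[
\liminf\eps^2\ln\p(|X|_*\leq\beta\eps)\geq-|S|\lambda(\Sigma)/\beta^2 .
\]
\end{lma}

\begin{proof}
Fix $L\geq1$ and $0<\beta'<\beta$. Let $p(s)=\p(\sup_{u\leq L}\|Y_s(u)\|_\infty<\beta')$, and let
$p_L$ be the same probability for $W^\Sigma$. By Kolmogorov's criterion, the laws of all the
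processes $Y_s$ on $C([0,L],\R^d)$ form a relatively compact set. Its closure consists of centered
Gaussian measures, and each of them charges every open ball centered at $0$. The mass of an open
set is lower semicontinuous, so $p(s)\geq p_0>0$, uniformly in $s$ and along the sequence.

Every subsequence has a further subsequence along which, for almost every $s$, the covariances
converge at all rational $u,v$. For such $s$, the process $Y_s$ converges in law to $W^\Sigma$.
Hence, by Fatou's lemma,
\begin{equation}\label{fatou}
\liminf\int_S\ln p(s)\,ds\geq|S|\ln p_L .
\end{equation}

Let $\ell=L\eps^2$. The mean of $\sum_{s\in S\cap(s_0+\ell\Z)}\ln p(s)$ over $s_0\in[0,\ell)$ equals
$\ell^{-1}\int_S\ln p$. Choose $s_0$ for which the sum is at least its mean, and let $F$ consist of
$S\cap(s_0+\ell\Z)$ and the left endpoint of $S$. Every real number is congruent modulo one to some
$m_i(s+\eps^2u)$ with $s\in F$ and $0\leq u\leq L$. Proposition \ref{gci} therefore gives
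\[
\p(|X|_*\leq\beta\eps)\geq
\p\Big(\max_{i\leq d,\,s\in F}|X(m_is)-X(0)|\leq(\beta-\beta')\eps\Big)\prod_{s\in F}p(s).
\]
We bound the first factor by Lemma \ref{pin}, with $M\sim d|S|/(L\eps^2)$, and the product by
\eqref{fatou}. We get
\[
\liminf\eps^2\ln\p(|X|_*\leq\beta\eps)\geq-C\,\frac{\ln(2+L)}L+\frac{|S|}L\ln p_L ,
\]
where $C$ does not depend on $L$. By scaling, $L^{-1}\ln p_L\to-\lambda(\Sigma)/\beta'^2$. Let
$L\to\infty$, and then $\beta'\to\beta$.
\end{proof}

\subsection{Covariances of the increments}

For $\delta\geq0$, let $c_\delta(h)=(1-e(-h\delta))/(2\pi ih)$. Then
\[
G(t+\delta)-G(t)=2\re\sum_{h=1}^Hc_\delta(h)\,\xi_h\,e(-ht).
\]
Since $|c_\delta(h)|\leq\min(\delta,1/h)$, comparison with an integral gives
\begin{equation}\label{csum}
\sum_{m\geq1}|c_\delta(jm)|^2\leq2\delta/j\qquad(j\geq1).
\end{equation}

\begin{lma}\label{cov}
Along a $q$-family, $\E|G(t)-G(s)|^2\leq A|t-s|$ with $A=A(q)$. Moreover, let $a\geq b\geq1$ be
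coprime, and assume that $\max_{m\leq H/a}|\gamma_{am,bm}-1|\to0$, which is automatic for $a=b=1$.
Then, for all $u,v\geq0$,
\[
\eps^{-2}\,\E\big[\big(G(b(s+\eps^2u))-G(bs)\big)\big(G(a(s+\eps^2v))-G(as)\big)\big]
\longrightarrow\min(u,v)
\]
in $L^2([0,1],ds)$.
\end{lma}

\begin{proof}
Extend $w$ by $w(1)=1$ and $w(1/\rho)=w(\rho)$. Below, $(j,j')$ ranges over pairs of coprime
positive integers. By \eqref{sparse},
\begin{equation}\label{wsum}
\sum_{(j,j')}\frac{w(j/j')}{\sqrt{\max(j,j')}}\leq1+2\sum_{n\geq1}q^{-n/2}.
\end{equation}
The covariance of $G(t+\delta)-G(t)$ and $G(t'+\delta')-G(t')$ is $2\re\sum_{(j,j')}R_{j,j'}$, where
\[
R_{j,j'}=\sum_{m\leq H/\max(j,j')}c_\delta(jm)\,\overline{c_{\delta'}(j'm)}\,\gamma_{jm,j'm}\,
e\big(m(j't'-jt)\big).
\]
By \eqref{csum}, $|R_{j,j'}|\leq2w(j/j')\sqrt{\delta\delta'/(jj')}$. With \eqref{wsum}, this proves
the first assertion.

Now take $t=bs$, $t'=as$, $\delta=b\eps^2u$ and $\delta'=a\eps^2v$. If $(j,j')\neq(a,b)$, the
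frequencies $m(j'a-jb)$ are distinct. Parseval's identity and \eqref{csum} then give
\[
\|R_{j,j'}\|_{L^2(ds)}\leq C\eps^3\,w(j/j')/\sqrt{\max(j,j')} .
\]
By \eqref{wsum}, these terms contribute $O(\eps^3)$ in total. The remaining term does not depend on
$s$, and
\[
2\re R_{a,b}=\frac2{ab}\re\sum_{m\leq H/a}\gamma_{am,bm}\,c_{ab\eps^2u}(m)\,
\overline{c_{ab\eps^2v}(m)} .
\]
Replacing $\gamma_{am,bm}$ by $1$ changes this by $o(\eps^2)$. Extending the sum to all $m\geq1$
then changes it by $O(1/H)=o(\eps^2)$. For $\delta\leq1$, the $c_\delta(m)$ are the Fourier
coefficients of the indicator of $[0,\delta]$. By Parseval's identity, the resulting expression is
$\eps^2\min(u,v)+O(\eps^4)$.
\end{proof}

\subsection{Proof of Theorem \ref{gauss}}

\emph{Item 1.} By Lemma \ref{cov} with $a=b=1$, Lemma \ref{cover} applies to $G$ with $d=1$,
$m_1=1$, $S=[0,1]$ and $\Sigma=1$. It remains to recall that $\lambda(1)=\pi^2/8$.

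\medskip
\emph{Item 4.} Take $d=2$, $(m_1,m_2)=(b,a)$ and $S=[s_1,s_1+1/(a+b)]$, where $s_1=b/(a^2-b^2)$. The
right endpoint of $bS$ is the left endpoint of $aS$, so $bS\cup aS$ is an interval of length one.
Apply Lemma \ref{cov} to the pair $(a,b)$ for the cross covariance, and to the pair $(1,1)$ for each
coordinate. It shows that the hypothesis of Lemma \ref{cover} holds with
\[
\Sigma=\begin{pmatrix}b&1\\1&a\end{pmatrix}.
\]
We must check that $\lambda(\Sigma)\leq(a+b)K_{a,b}$. The functions $\cos(\pi y/2)\cos(\pi z/2)$ and
$\sin(\pi y)\sin(\pi z)$ are orthonormal on $(-1,1)^2$ and vanish on the boundary. Since
$\int_{-1}^1\pi\cos(\pi y/2)\cos(\pi y)\,dy=4/3$, the restriction of the form
$\frac12\int\langle\Sigma\nabla\varphi,\nabla\varphi\rangle$ to their span has the matrix
\[
\begin{pmatrix}(a+b)\pi^2/8&-16/9\\-16/9&(a+b)\pi^2/2\end{pmatrix}.
\]
Its smallest eigenvalue is $(a+b)K_{a,b}$, and we conclude by Proposition \ref{brown}.

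\medskip
\emph{Item 3.} For $K>1$, let $I$ be the set of integers in $[\eps^{-2}/K,K\eps^{-2}]$, and let
$\gamma_I$ be the restriction of $\gamma$ to $I\times I$. We group the entries below the diagonal
according to the reduced fraction $a/b=h/h'\leq K^2$. Each group has at most $K\eps^{-2}/a$ entries.
For any fixed $a_0$, the hypothesis applies to the finitely many groups with $a\leq a_0$. Hence the
Hilbert--Schmidt norm satisfies
\[
\eps^2\|\gamma_I-\mathrm{Id}\|_{HS}^2\leq o(1)+\frac{2K}{a_0}\sum_{1<\rho\leq K^2}w(\rho)
\leq o(1)+\frac{4K\ln K}{a_0\ln q}\,.
\]
So the left-hand side tends to $0$ for each $K$. It still does if $K\to\infty$ slowly enough, with
$K\leq H\eps^2$, and we make such a choice.

Let $(\zeta_h)_{h\geq1}$ be independent standard complex Gaussian variables, and let
$B(t)=2\re\sum_{h\geq1}\hat\psi(h)\zeta_he(-ht)$. Then $B-B(0)$ is a Brownian bridge. We realize
$\xi$ on the same space, jointly Gaussian with $\zeta$, by setting $\xi_I=\gamma_I^{1/2}\zeta_I$ and
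drawing the other coordinates from their conditional law given $\xi_I$. Put $\xi_h=0$ for $h>H$.
Since $|\sqrt y-1|\leq|y-1|$ for $y\geq0$,
\[
\sum_{h\in I}\E|\zeta_h-\xi_h|^2=\|\gamma_I^{1/2}-\mathrm{Id}\|_{HS}^2=o(\eps^{-2}).
\]
Moreover $\E|\zeta_h-\xi_h|^2\leq4$ for every $h$. For $X=B-G$ and $\delta=\eps^2u$, Parseval's
identity gives
\[
\int_0^1\E|X(s+\delta)-X(s)|^2ds\leq\delta^2\,o(\eps^{-2})+\frac{8\delta^2}{K\eps^2}
+8\sum_{h>K\eps^{-2}}h^{-2}=o(\eps^2).
\]
Thus Lemma \ref{cover} applies to $X$ with $\Sigma=0$, and
$\eps^2\ln\p(|X|_o\leq\eta\eps)\to0$ for every $\eta>0$. As in Li (1999), the correlation inequality
now removes the perturbation:
\[
\p(|B|_o\leq(1+\eta)\eps)\geq\p(|G|_o\leq\eps)\,\p(|X|_o\leq\eta\eps).
\]
Item 3 follows from Proposition \ref{brown} by letting $\eta\to0$.

\medskip
\emph{Item 2.} Define $c_0(q)^2$ as the infimum, over all $q$-families, of
$\liminf(-\eps^2\ln\p(|G|_o\leq\eps))$. The function $c_0$ is nondecreasing, and
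$c_0\leq\pi/\sqrt8$ by Item 1. Suppose that $c_0(q)<c'<\pi/\sqrt8$ for all $q$. For each integer
$\nu\geq2$, we can then find a $\nu$-sparse matrix and a number $\eps\leq1/\nu$ such that
$H\eps^2\geq\nu$ and $\eps^2\ln\p(|G|_o\leq\eps)\geq-c'^2$. These pairs form a $2$-family in which
$\gamma_{am,bm}=0$ as soon as $\nu>a/b>1$. This contradicts Item 3, so $c_0(q)\to\pi/\sqrt8$.

For the explicit bound, let $J=(1-1/q)/(2e^2\pi^2\eps^2)$. Since $w$ vanishes on $(1,q)$, the
variables $|\xi_h|^2$ with $J/q<h\leq J$ are independent and exponential with mean one. Their number
is $n\sim(1-1/q)J$. We have
\[
\sum_{h\leq H}\frac{|\xi_h|^2}{2\pi^2h^2}=\|G\|_{L^2}^2\leq|G|_o^2 .
\]
So, if $|G|_o\leq\eps$, the sum of these $n$ variables is at most $y=2\pi^2J^2\eps^2\sim n/e^2$. This
has probability at most $y^n/n!\leq(ey/n)^n=e^{-n(1+o(1))}$. Hence
$c_0(q)\geq(1-1/q)/(\sqrt2\,e\pi)\geq(1-1/q)/13$. \qed

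\section{Proofs of the lacunary estimates}\label{seclac}

In this section, $\mu(\cdot)$ also denotes the integral with respect to an adapted measure $\mu$, and
$\|\cdot\|_p$ is the norm of $L^p(\mu)$. Constants depend only on $q$ and $p$. For a series
$u(x)=\sum_\alpha d_\alpha e(\omega_\alpha x)$, we call $\sum|d_\alpha|$ the \emph{mass} of $u$.

\subsection{Proof of Proposition \ref{moment}}

We begin with a version of the classical Riesz product argument.

\begin{lma}\label{riesz}
Let $f$ be a real trigonometric polynomial with $|f|\leq2$, whose frequencies satisfy
$A\leq|h|\leq2A$ for some $A\geq1$. Then
\[
\Big\|\sum_{k\leq N}f(n_kx)\Big\|_p\leq C\Big(1+\Big\|\sum_{k\leq N}f(n_kx)^2\Big\|_p^{1/2}\Big).
\]
\end{lma}

\begin{proof}
Split the indices into classes modulo $r$, where $q^r\geq5$, and discard the first element of each
class. It is enough to treat one class. Consider a product of the functions $f(n_kx)$ over a nonempty
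subset of this class, with largest index $k$. All its frequencies have modulus at least
$An_k/2\geq n_1$, so its integral is zero. Hence $\mu\big(\prod_k(1+\lambda f(n_kx))\big)=1$.

Let $S$ and $V$ be the sums of $f(n_kx)$ and $f(n_kx)^2$ over the class. Since $1+y\geq e^{y-y^2}$
for $|y|\leq1/2$, we have $\mu(e^{\pm\lambda S-\lambda^2V})\leq1$ for $0<\lambda\leq1/4$. Therefore
$\|S\|_p\leq\lambda\|V\|_p+C/\lambda$. Take $1/\lambda=4(1+\|V\|_p^{1/2})$.
\end{proof}

In particular,
\begin{equation}\label{weyl}
\Big\|\sum_{k\leq N}e(hn_kx)\Big\|_p\leq C\sqrt N\qquad(h\in\Z\setminus\{0\}).
\end{equation}
Let $f$ be a real trigonometric polynomial with frequencies in $H<|h|\leq N$, such that
$|\hat f(h)|\leq1/|h|$. Let $f_i$ be its part with frequencies $2^i\leq|h|<2^{i+1}$. The mass of
$f_i$ is at most $2$, that of $f_i^2$ is at most $4$, and $\int_0^1f_i^2\leq2^{1-i}$. By
\eqref{weyl}, $\|\sum_kf_i(n_kx-t)^2\|_p\leq2^{1-i}N+C\sqrt N$ for every $t$. Lemma \ref{riesz} gives
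\[
\Big\|\sum_{k\leq N}f_i(n_kx-t)\Big\|_p\leq C(2^{-i/2}\sqrt N+N^{1/4}).
\]
By Nikolskii's inequality, the supremum of a trigonometric polynomial in $t$ of degree at most
$2^{i+1}$ is bounded by $C2^{i/p}$ times its norm in $L^p[0,1]$. Using Fubini's theorem and $p\geq8$,
and summing over $(1+H)/2\leq2^i\leq N$, we obtain
\begin{equation}\label{high}
\Big\|\sup_t\Big|\sum_{k\leq N}f(n_kx-t)\Big|\Big\|_p\leq C\big((1+H)^{-3/8}\sqrt N+N^{3/8}\big).
\end{equation}

Let $\psi^-\leq\psi\leq\psi^+$ be the polynomials of degree at most $N$ given by Proposition
\ref{vaaler}. Their Fourier coefficients differ from those of $\psi$ by at most $1/(2N+2)$. Hence
their parts with frequencies $|h|>H$ satisfy \eqref{high}. Their parts with frequencies $|h|\leq H$
differ from the partial Fourier sum of $\psi$ by at most $(H+1)/N$, which contributes at most $H+1$
to the sum over $k$. Since $H\leq N^{1/3}$, both $H+1$ and $N^{3/8}$ are bounded by
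$C(1+H)^{-3/8}\sqrt N$. \qed

\subsection{Proof of Proposition \ref{mixture}}

Here $H=H_N$, and $N$ is large. The next lemma starts from the product formula of Salem and Zygmund
(1947). In our setting the quadratic term does not concentrate around a constant. We show instead
that its exponential has small mass, so that it is almost uncorrelated with the product.

\begin{lma}\label{charf}
Let $f$ be a real trigonometric polynomial with mean zero, degree at most $H$ and mass at most
$K=H^3$. Set
\[
g(x)=\frac1{\sqrt N}\sum_{k\leq N}f(n_kx),\qquad
Q(x)=2\sum_{h,h'=1}^H\hat f(h)\overline{\hat f(h')}\,\gamma^N_{h,h'}(x).
\]
Then $|\mu(e^{ig})-\mu(e^{-Q/2})|\leq N^{-1/11}$ for $N\geq N_0(q)$.
\end{lma}

\begin{proof}
Write $g=\sum_\alpha d_\alpha e(\omega_\alpha x)$, where $\alpha=(h,k)$, $\omega_\alpha=hn_k$ and
$d_\alpha=\hat f(h)/\sqrt N$. The total mass is at most $K\sqrt N$. By lacunarity, for every interval
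$I$,
\begin{equation}\label{mass}
\sum_{\alpha:\ \ln|\omega_\alpha|\in I}|d_\alpha|\leq CK(1+|I|)/\sqrt N .
\end{equation}
Moreover,
\[
Q(x)=\sum_{\omega_\alpha\omega_{\alpha'}>0}d_\alpha\bar d_{\alpha'}\,
\kappa\big(\ln(\omega_\alpha/\omega_{\alpha'})\big)\,e\big((\omega_\alpha-\omega_{\alpha'})x\big).
\]
Thus $Q$ has mass at most $CK^2$. Note also that $Q\geq0$.

\smallskip
\emph{Step 1: blocks.} Let $\ell=N^{1/5}$, and $y_j=n_1e^{s+j\ell}$ for $j\geq1$, where
$s\in[0,\ell)$. The $j$-th block consists of the $\alpha$ with
$y_j\leq|\omega_\alpha|\leq e^{-2}y_{j+1}$. Let $T_j$ be the corresponding part of $g$, which is real,
and let $t_j$ be its mass. Then $t_j\leq CK\ell/\sqrt N$ and $\sum t_j\leq K\sqrt N$.

The indices outside the blocks are called residual. A given frequency falls between two blocks only
for a set of $s$ of measure at most $2$, and the frequencies below $y_1$ have mass at most
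$CK\ell/\sqrt N$. So we may choose $s$ such that the residual mass is at most $CK\sqrt N/\ell$. If
$|\omega_\alpha-\omega_{\alpha'}|<n_1$, then $1/2<\omega_\alpha/\omega_{\alpha'}<2$. Since $\mu$ is
adapted, \eqref{mass} yields $\|g-\sum T_j\|_2^2\leq CK^2/\ell$.

Put $\Pi_j=\prod_{m\leq j}(1+iT_m)$, let $\Pi$ be the full product, and let $U=\sum T_j^2$. We have
$e^{iy}=(1+iy)\exp(-y^2/2+O(|y|^3))$ near $0$, and $\sum t_j^3\leq CK^3\ell^2/\sqrt N$. Therefore
\begin{equation}\label{step1}
|\mu(e^{ig})-\mu(\Pi e^{-U/2})|\leq CK^3N^{-1/10}.
\end{equation}

\emph{Step 2: size of the product.} The frequencies of $\Pi_{j-1}$ are bounded by $y_j/6$, and those
of $|\Pi_{j-1}|^2$ by $y_j/3$. As $n_1\leq y_j/6$, only the terms of $T_j^2=|T_j|^2$ with
$|\omega_\alpha-\omega_{\alpha'}|<y_j/2$ contribute to $\mu(|\Pi_{j-1}|^2T_j^2)$. By \eqref{mass},
these terms have mass at most $CKt_j/\sqrt N$. Hence
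$\|\Pi_j\|_2^2\leq(1+CKt_j/\sqrt N)\|\Pi_{j-1}\|_2^2$, and
\begin{equation}\label{step2}
\sup_j\|\Pi_j\|_2\leq e^{CK^2}.
\end{equation}

\emph{Step 3: replacing $U$ by $Q$.} We have
\[
U-Q=\sum_{\alpha,\alpha'}\vartheta_{\alpha,\alpha'}\,d_\alpha\bar d_{\alpha'}\,
e\big((\omega_\alpha-\omega_{\alpha'})x\big),
\]
where $|\vartheta_{\alpha,\alpha'}|\leq1$, and $\vartheta_{\alpha,\alpha'}=0$ if
$\big|\ln|\omega_\alpha/\omega_{\alpha'}|\big|>\ell$.

Call a pair close if $e^{-1/\ell}\leq\omega_\alpha/\omega_{\alpha'}\leq e^{1/\ell}$. By \eqref{mass},
the close pairs have mass at most $CK^2$, and those containing a residual index have mass at most
$CK^2/\ell$. In any other close pair, both indices lie in the same block, so that
$|\vartheta_{\alpha,\alpha'}|\leq1/(\ell\tau)=N^{-1/10}$. The close pairs thus contribute at most
$CK^2N^{-1/10}$, uniformly in $x$.

The remaining terms have mass at most $CK^2\ell$. For such a term, with
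$\Omega=\max(|\omega_\alpha|,|\omega_{\alpha'}|)\geq n_1$, we have
$\Omega/(2\ell)\leq|\omega_\alpha-\omega_{\alpha'}|\leq2\Omega$. If its frequency is within $n_1$ of
a given real $z$, then
\[
(|z|+n_1)/4\leq\Omega\leq2\ell(|z|+n_1).
\]
So $\ln|\omega_\alpha|$ and $\ln|\omega_{\alpha'}|$ lie in an interval of length $C\ell$ determined by
$z$, and the mass of all such terms is at most $CK^2\ell^2/N$. Since $\mu$ is adapted, the squared
$L^2(\mu)$ norm of the sum of the remaining terms is at most $CK^4\ell^3/N$. Altogether
$\|U-Q\|_2\leq CK^2N^{-1/10}$. As $U,Q\geq0$, \eqref{step2} gives
\begin{equation}\label{step3}
|\mu(\Pi e^{-U/2})-\mu(\Pi e^{-Q/2})|\leq e^{CK^2}N^{-1/10}.
\end{equation}

\emph{Step 4: removing the product.} Write $\Pi-1=\sum_jiT_j\Pi_{j-1}$. The frequencies of the $j$-th
term have modulus in $[5y_j/6,y_{j+1}/6]$, and these intervals are more than $2n_1$ apart. So, for
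each real $z$, at most one term contributes to the integral of $(\Pi-1)e(zx)$. By \eqref{step2},
\[
\sup_z\big|\mu\big((\Pi-1)e(zx)\big)\big|\leq e^{CK^2}\max_jt_j .
\]
The exponential series shows that $e^{-Q/2}$ has mass at most $e^{CK^2}$. Consequently
\begin{equation}\label{step4}
|\mu(\Pi e^{-Q/2})-\mu(e^{-Q/2})|\leq e^{CK^2}N^{-3/10}.
\end{equation}
Since $K^2\leq(\ln N)^{2/3}$, the lemma follows from \eqref{step1}, \eqref{step3} and \eqref{step4}.
\end{proof}

Let $\mathcal T$ be the space of real trigonometric polynomials with mean zero and degree at most
$H$, with the inner product and the norm $\|\cdot\|$ of $L^2[0,1]$. Its dimension is $2H$. Let
$\bar G\in\mathcal T$ be obtained by drawing $x$ from $\mu$, and then drawing $G_{\gamma^N(x)}$. We
compare it with $Z_N^H$, regarded as a random element of $\mathcal T$ under $\mu$.

For $\varphi\in\mathcal T$, define $f$ by $\hat f=\hat\psi\hat\varphi$. Its mass is at most
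$\|\varphi\|$. In the notation of Lemma \ref{charf}, $\langle Z_N^H,\varphi\rangle=g$, and the
variance of $\langle G_{\gamma^N(x)},\varphi\rangle$ is $Q(x)$. Hence the difference $\chi(\varphi)$
of the characteristic functions of $Z_N^H$ and $\bar G$ is bounded by $N^{-1/11}$ for
$\|\varphi\|\leq H^3$.

Let $\Xi$ be an independent standard Gaussian vector in $\mathcal T$. It satisfies
$\p(\|\Xi\|>H)\leq2^He^{-H^2/4}$. By Fourier inversion, the densities of $Z_N^H+H^{-2}\Xi$ and
$\bar G+H^{-2}\Xi$ differ everywhere by at most
\[
H^{4H}\,\E|\chi(H^2\Xi)|\leq H^{4H}\big(N^{-1/11}+2^{H+1}e^{-H^2/4}\big)\leq e^{-H}.
\]
For $r\leq1$, the set $\{\varphi\in\mathcal T:|\varphi|\leq r\}$ is contained in the unit ball of
$\mathcal T$, whose volume is $\pi^H/H!\leq1$. Its probabilities under the two smoothed laws
therefore differ by at most $e^{-H}$.

It remains to remove the noise and the truncation. If $\|\Xi\|\leq H$, then
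$\sup_t|H^{-2}\Xi(t)|\leq\sqrt{2/H}$. By Proposition \ref{moment} with $p=200$,
\[
\mu\big(\sup_t|Z_N-Z_N^H|>H^{-1/4}\big)\leq CH^{-25}.
\]
All the error probabilities are $o((\ln N)^{-2})$, and $H^{-1/4}=o(\eps_N)$. Both inequalities of
the proposition follow. \qed

\section{Proofs of Theorems \ref{main}, \ref{dioph}, \ref{geom} and \ref{quad}}\label{secmain}

Two lemmas are common to the four proofs. We write $S_{M,N}(x,t)=\sum_{M<k\leq N}\psi(n_kx-t)$, and
we let $\mu_0$ be the Fej\'er measure with $T=\min(1,n_1)$. Proposition \ref{moment} with $H=0$,
applied to a tail of the sequence, gives
\begin{equation}\label{block}
\big\|\sup_t|S_{M,N}|\big\|_{L^p(\mu_0)}\leq C\sqrt{N-M}\qquad(p\geq8).
\end{equation}

\begin{lma}\label{BC1}
Let $|\cdot|$ be one of the three seminorms. If $\mu_0(|Z_N|\leq\beta\eps_N)=O((\ln N)^{-s})$ for
some $s>1$, then $\liminf|Z_N|/\eps_N\geq\beta$ almost everywhere.
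\end{lma}

\begin{proof}
Take $1/s<\alpha<1$ and $N_j=\lfloor\exp(j^\alpha)\rfloor$. By the Borel--Cantelli lemma, almost
everywhere $|Z_{N_j}|>\beta\eps_{N_j}$ for large $j$. Let
$R_j=\max_{N_j\leq N\leq N_{j+1}}\sup_t|S_{N_j,N}|$, and let $2^J$ be the least power of $2$ exceeding
$N_{j+1}-N_j$. Splitting into dyadic blocks and using \eqref{block}, we get
\[
\|R_j\|_{L^p(\mu_0)}\leq C\sum_{i=0}^J2^{i/p}2^{(J-i)/2}\leq C\sqrt{N_j}\,j^{(\alpha-1)/2}.
\]
Choose $p>4/(1-\alpha)$. Then almost everywhere, for large $j$,
$R_j\leq\sqrt{N_j}\,j^{(\alpha-1)/4}=o(\sqrt{N_j}\,\eps_{N_j})$. Since $N_{j+1}/N_j\to1$, the result
follows.
\end{proof}

\begin{lma}\label{BC2}
Let $|\cdot|$ be $|\cdot|_*$ or $|\cdot|_{(2)}$. Assume that there are $s\in(0,1)$ and $N_0$ with the
following property: for every tail of $(n_k)$, every measure $\mu$ adapted to this tail and every
$N\geq N_0$, the function $Z_N$ built from the tail satisfies
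$\mu(|Z_N|\leq\beta\eps_N)\geq(\ln N)^{-s}$. Then $\liminf|Z_N|/\eps_N\leq\beta$ almost everywhere.
\end{lma}

\begin{proof}
We work with Lebesgue measure on an interval $[m,m+1)$, $m\in\Z$, and take $j$ large. Let
$N_j=\lfloor\exp(j^{1/s})\rfloor$ and $M_j=N_j-2N_{j-1}$. The ratio $N_j/N_{j-1}$ grows faster than
any power of $j$. Put
\[
E_j=\big\{x:|S_{2N_{j-1},N_j}(x,\cdot)|\leq\beta\eps_{M_j}\sqrt{M_j}\big\}.
\]
Let $\mathcal F_j$ be the partition into dyadic intervals of length $\delta_j$, where
$1/2<\delta_jN_j^2n_{N_j}\leq1$. Let $E_j'$ be the union of its atoms which meet $E_j$.

Let $\lambda_I$ be the uniform law on an atom $I$ of $\mathcal F_{j-1}$, and let $T=n_{2N_{j-1}+1}$.
The measure $\lambda_I*\mu_T$ is adapted to the tail starting at $T$. So it gives $E_j$ a mass of at
least $(\ln M_j)^{-s}\geq1/j$. Its total variation distance to $\lambda_I$ is at most
\[
\int\min(1,|y|/\delta_{j-1})\,\mu_T(dy)\leq C(T\delta_{j-1})^{-1/2}
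\leq CN_{j-1}\,q^{-N_{j-1}/2}.
\]
Thus $\lambda_I(E_j')\geq1/(2j)$ for every atom $I$. By L\'evy's conditional Borel--Cantelli lemma,
almost every $x$ belongs to infinitely many $E_j'$.

The set of $x$ for which some $n_kx$ with $2N_{j-1}<k\leq N_j$ is within $N_j^{-2}$ of an integer has
measure $O(1/N_j)$. Almost every $x$ avoids this set for large $j$. For such an $x\in E_j'$, there is
$x'\in E_j$ with $|\{n_kx\}-\{n_kx'\}|\leq N_j^{-2}$ for all these $k$. Moving each point of a finite
set by at most $\delta$ inside $[0,1)$ changes its star discrepancy by at most $\delta$, and its
quadratic discrepancy by at most $\sqrt\delta$. Therefore, almost everywhere,
\[
|S_{2N_{j-1},N_j}|\leq\beta\eps_{M_j}\sqrt{M_j}+1\quad\text{for infinitely many }j .
\]
Finally, \eqref{block} and the Borel--Cantelli lemma show that almost everywhere
\[
\sup_t|S_{0,2N_{j-1}}|=O\big(j\sqrt{N_{j-1}}\big)=o\big(\sqrt{N_j}\,\eps_{N_j}\big).
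\]
Since $M_j\sim N_j$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix $1<q'<q$ and $\beta'>0$. Theorem \ref{gauss} holds for every $q'$-family, and we may select a
nearly extremal matrix for each $N$. Applying Items 1 and 2 with $\eps=\beta'\eps_N$, we get,
uniformly over the $q'$-sparse matrices $\gamma$ of size $H_N$,
\begin{align}
\p(|G_\gamma|_*\leq\beta'\eps_N)&\geq(\ln N)^{-\pi^2/(8\beta'^2)-o(1)},\label{low}\\
\p(|G_\gamma|_o\leq\beta'\eps_N)&\leq(\ln N)^{-c_0(q')^2/\beta'^2+o(1)}.\label{up}
\end{align}
By Proposition \ref{issparse}, these bounds apply to $\gamma^N(x)$, for every $x$ and every tail of
the sequence.

If $\beta>\beta'>\pi/\sqrt8$, then \eqref{low} and Proposition \ref{mixture} give the hypothesis of
Lemma \ref{BC2}. Hence $\Lambda^*\leq\beta$ almost everywhere. If $\beta<\beta'<c_0(q')$, then
\eqref{up} and Proposition \ref{mixture} give the hypothesis of Lemma \ref{BC1}. Hence
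$\Lambda/2\geq\beta$ almost everywhere. The theorem follows, with $c(q)=\sup_{q'<q}c_0(q')$. \qed

\subsection{Proof of Theorem \ref{dioph}}

Let $a>b$ be coprime. The sum \eqref{defgamma} defining $\gamma^N_{am,bm}$ has at most $N$ nonzero
terms, with frequencies $m(an_k-bn_l)$. Two terms are orthogonal in $L^2(\mu_0)$ unless their
frequencies differ by less than $1$. So \eqref{dio} gives
\[
\mu_0\big(|\gamma^N_{am,bm}|^2\big)\leq C_{a,b}/\ln N,
\]
uniformly in $m$. Choose $A_N\to\infty$ so slowly that $\sum_{b<a\leq A_N}C_{a,b}\leq\ln\ln N$. Let
$\Omega_N$ be the set of $x$ such that $|\gamma^N_{am,bm}(x)|\leq\eps_N$ for all coprime
$b<a\leq A_N$ and all $m\leq\min(\eps_N^{-4},H_N/a)$. By Markov's inequality,
$\mu_0(\Omega_N^c)\leq(\ln\ln N)^4/\ln N$.

Let $\beta<\beta'<\pi/\sqrt8$. For any choice of $x_N\in\Omega_N$, Item 3 of Theorem \ref{gauss}
applies to the family $(\gamma^N(x_N),\beta'\eps_N)$. On $\Omega_N^c$ we use \eqref{up}. Proposition
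\ref{mixture} then yields
\[
\mu_0(|Z_N|_o\leq\beta\eps_N)\leq(\ln N)^{-\pi^2/(8\beta'^2)+o(1)}
+(\ln N)^{-1-c_0(q')^2/\beta'^2+o(1)}+(\ln N)^{-2}.
\]
By Lemma \ref{BC1}, $\Lambda/2\geq\pi/\sqrt8$ almost everywhere. We conclude by Theorem \ref{main}.
\qed

\subsection{Proof of Theorem \ref{geom}}

Assume that no power of $\theta$ is rational, and let $a>b$. Then $a\theta^j\neq b$ for all $j\in\Z$.
So $|a\theta^k-b\theta^l|/\theta^{\max(k,l)}$ is bounded above and below by positive constants. If
$|a\theta^k-b\theta^l-c|\leq1$, it follows that $\theta^{\max(k,l)}$ is comparable to $1+|c|$, which
leaves a bounded number of values for $\max(k,l)$. Once the larger index is known, the other power of
$\theta$ lies in an interval of length at most $2$, which again leaves a bounded number of choices.
Thus \eqref{dio} holds, and Item 1 follows from Theorem \ref{dioph}.

Assume now that $\theta^r=a/b$. Then $an_k=bn_{k+r}$. For large $N$, each $k$ is paired with at most
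one $l$ in \eqref{defgamma}. Hence $\gamma^N_{am,bm}(x)=1-r/N$ for all $m\leq H_N/a$, all $x$ and all
tails. By Item 4 of Theorem \ref{gauss}, the bound \eqref{low} holds for these matrices with $K_{a,b}$
in place of $\pi^2/8$. Proposition \ref{mixture} and Lemma \ref{BC2} give Item 2. \qed

\subsection{Proof of Theorem \ref{quad}}

Put $\sigma^2=(b-1)/(b+1)$ and $H=H_N$. For large $N$, we have $\gamma^N_{h,h'}=1-|j|/N$ if
$h/h'=b^j$ with $j\in\Z$, and $\gamma^N_{h,h'}=0$ otherwise. This matrix depends neither on $x$ nor on
the tail. Let $G$ be the associated Gaussian polynomial. By Proposition \ref{mixture} and Lemmas
\ref{BC1} and \ref{BC2}, it is enough to show that, for every $\beta>0$,
\begin{equation}\label{goal}
\p(|G|_{(2)}\leq\beta\eps_N)=(\ln N)^{-\sigma^2/(8\beta^2)+o(1)}.
\end{equation}

The variables $\xi_m$ with $m\leq H$ and $b\nmid m$ are independent, and
$\E|\xi_{mb^j}-\xi_m|^2=2j/N$. Add independent standard complex Gaussian variables $\xi_m$ for $m>H$,
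$b\nmid m$, and set
\[
G_\infty(t)=2\re\sum_{b\nmid m}\xi_m\sum_{j\geq0}\hat\psi(mb^j)\,e(-mb^jt).
\]
Then $\E\|G-G_\infty\|_{L^2}^2\leq C/H$. By the equivalence of Gaussian moments,
\begin{equation}\label{close}
\p(\|G-G_\infty\|_{L^2}>H^{-1/4})=O((\ln N)^{-p})\quad\text{for every }p .
\end{equation}
Moreover, $\|G_\infty\|_{L^2}^2=(1-b^{-2})^{-1}\sum_{b\nmid m}|\xi_m|^2/(2\pi^2m^2)$. With
$z^2=\lambda/(2(1-b^{-2}))$, we obtain
\[
\E\exp(-\lambda\|G_\infty\|_{L^2}^2)=\prod_{b\nmid m}\Big(1+\frac{z^2}{\pi^2m^2}\Big)^{-1}
=\frac{b\sinh(z/b)}{\sinh z}\,.
\]
As $\lambda\to\infty$, the logarithm of this quantity is equivalent to
$-(1-1/b)z=-\sigma\sqrt{\lambda/2}$. Proposition \ref{tauber} and \eqref{close} now give \eqref{goal}
with $\|G\|_{L^2}$ in place of $|G|_{(2)}$.

Finally, $\|G\|_{L^2}\leq|G|_{(2)}\leq\|G\|_{L^2}+|G(0)|$. The variance of
$G(0)=\int_0^1(G(0)-G(t))\,dt$ is bounded, by Lemma \ref{cov}. So, for $0<\eta<\beta$, Proposition
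\ref{gci} gives
\[
\p(|G|_{(2)}\leq\beta\eps_N)\geq C^{-1}\eta\,\eps_N\,\p\big(\|G\|_{L^2}\leq(\beta-\eta)\eps_N\big).
\]
Since $\eta$ is arbitrary, \eqref{goal} follows. \qed

\appendix
\section{Appendix}

We collect here the published results used above. The first one is the Gaussian correlation
inequality of Royen (2014).

\begin{prop}\label{gci}
If $X$ is a centered Gaussian vector, and $K_1,\dots,K_n$ are closed symmetric convex sets, then
$\p(X\in K_1\cap\dots\cap K_n)\geq\prod_i\p(X\in K_i)$.
\end{prop}

By finite-dimensional approximation, this also holds for a continuous Gaussian process on a compact
interval. The first part of the next statement is the usual expression of an exit rate as a principal
Dirichlet eigenvalue. The second part follows from the distribution of the range of the Brownian
bridge (Kuiper (1960)).

\begin{prop}\label{brown}
If $\Sigma$ is positive definite, then $\lambda(\Sigma)$ is the infimum of
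$\frac12\int\langle\Sigma\nabla\varphi,\nabla\varphi\rangle$ over $\varphi\in H_0^1((-1,1)^d)$ with
$\int\varphi^2=1$. In particular $\lambda(1)=\pi^2/8$. If $B$ is a Brownian bridge, then
$\eps^2\ln\p(|B|_o\leq\eps)\to-\pi^2/8$ as $\eps\to0$.
\end{prop}

The following approximation is due to Vaaler (1985).

\begin{prop}\label{vaaler}
For every $N\geq1$, there are real trigonometric polynomials $\psi^\pm$ of degree at most $N$ such that
$\psi^-\leq\psi\leq\psi^+$ and $\int_0^1|\psi^\pm-\psi|=1/(2N+2)$.
\end{prop}

The last statement is a case of de Bruijn's Tauberian theorem (Bingham, Goldie and Teugels (1987),
Theorem 4.12.9).

\begin{prop}\label{tauber}
Let $X$ be a nonnegative random variable, and let $c>0$. If $\ln\E e^{-\lambda X}\sim-c\sqrt\lambda$ as
$\lambda\to\infty$, then $\ln\p(X\leq y)\sim-c^2/(4y)$ as $y\to0$.
\end{prop}

\end{document}
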